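# A short proof that a 2-category with flexible limits is a 2-cosmos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourke and Lack proved that a 2-category has flexible limits if and only if its normal isofibrations make it a Cauchy complete ∞-cosmos. We give a short, direct proof. One recursive formula, applied to a zigzag of morphisms, constructs both pullbacks and limits of towers of normal isofibrations, with their two-dimensional universal properties. The same formula shows that the resulting projections are normal isofibrations. No weak factorization system or model structure is needed.

## 1. The theorem

Let $\mathcal K$ be a 2-category with small hom-categories. Limits are strict and $\mathbf{Cat}$-enriched. Products are small and include the terminal object. Juxtaposition denotes composition of morphisms and whiskering, and $\circ$ denotes vertical composition of 2-cells.

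Write $A(X)=\mathcal K(X,A)$, and call the objects of this category *elements* of $A$. For $h\colon X'\to X$, the functor $a\mapsto ah$ is *restriction* along $h$.

A morphism $p\colon A\to B$ is a **normal isofibration** [Ga] if it admits a *normal cleavage*. This is a rule that assigns, to each $a\in A(X)$ and each isomorphism $\beta$ in $B(X)$ with domain $pa$, an isomorphism $\lambda(a,\beta)$ in $A(X)$ with domain $a$, such that

- **(N1)** $p\lambda(a,\beta)=\beta$;
- **(N2)** $\lambda(a,1)=1$;
- **(N3)** $\lambda(ah,\beta h)=\lambda(a,\beta)h$ for every $h\colon X'\to X$.

An **∞-cosmos** [RV] is a simplicially enriched category with a class of chosen morphisms, called isofibrations, satisfying three axioms.

- **(C1)** The homs are quasi-categories. Postcomposition with an isofibration is an isofibration of quasi-categories.
- **(C2)** Products, powers by simplicial sets, pullbacks of isofibrations, and limits of countable towers of isofibrations exist as enriched limits.
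- **(C3)** The isofibrations include the isomorphisms and the maps to the terminal object. They are closed under composition, products, pullback, limits of countable towers, and Leibniz powers by monomorphisms of simplicial sets.

Here the *Leibniz power* of $p\colon A\to B$ by $U\to V$ is the induced map $A^V\to A^U\times_{B^U}B^V$.

Let $n\mathcal K$ be the simplicially enriched category obtained by taking the nerves of the hom-categories of $\mathcal K$. A **2-cosmos** structure on $\mathcal K$ is an ∞-cosmos structure on $n\mathcal K$. It is **Cauchy complete** if idempotents split and the isofibrations are closed under retracts.

By [BKPS], $\mathcal K$ has **flexible limits** if and only if it has products, inserters, equifiers and splittings of idempotents. As in [BL], we work with this description.

**Theorem** (Bourke–Lack [BL, Theorem 4.4]). *A 2-category $\mathcal K$ has flexible limits if and only if the normal isofibrations make $\mathcal K$ a Cauchy complete 2-cosmos.*

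### Previous work and what is new

Bourke [Bo, Proposition A.1] proved that having flexible limits is equivalent to having products, powers, splittings of idempotents and pullbacks of normal isofibrations. Bourke and Lack added towers and the closure properties. Theirs is the only proof of the theorem that I know. Its forward direction has four separate parts.

1. Pullbacks are constructed by splitting an idempotent on an iso-comma object [BL, Proposition 4.1].
2. Limits of towers are constructed in five steps from a second idempotent. This acts on the pseudolimit of the tower, which carries a coherent isomorphism for every pair $m>n$. The two-dimensional universal property is left to the reader.
3. Closure under products, pullbacks and towers comes from a weak factorization system. This is taken from Lack's model structure [La], and its right class is identified using pseudolimits of arrows [BL, 3.2–3.4].
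4. Closure under Leibniz powers uses a factorization of the exponent, a pushout argument, and cancellation for discrete isofibrations [BL, Lemma 3.5].

What is new here is the proof. Lemma 1 replaces parts 1, 2 and 3 together. It treats pullbacks and towers as limits of the same shape, a zigzag, and works on a single iso-inserter, so no coherence conditions arise. Its recursion has a free initial value. Taking that value to be an identity constructs the limit, and letting it vary gives the cleavage of the projection. Lemma 2 replaces part 4 by a formula.

The ideas of lifting inductively along a tower and of splitting an idempotent come from [BL] and [Bo]. The converse is a variant of Bourke's argument, and Lemma 2 is the familiar argument for $\mathbf{Cat}$, applied to elements. No result of [BL], [Bo] or [La] is assumed.

## 2. Standard background

A limit in $\mathcal K$ is an object representing the 2-functor that sends $X$ to the corresponding limit of the categories $A(X)$.

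The *inserter* of $f,g\colon A\to B$ represents the category of pairs $(a,\beta\colon fa\to ga)$, whose arrows are those $\varphi\colon a\to a'$ with $\beta'\circ f\varphi=g\varphi\circ\beta$. The *equifier* of 2-cells $\alpha,\alpha'\colon f\to g$ represents the full subcategory of $A(X)$ on which $\alpha a=\alpha'a$.

By taking $B$ to be a product, we can insert any small family of 2-cells, or impose any small family of equations between 2-cells. So flexible limits provide the following.

- *Iso-inserters*, in which $\beta$ must be invertible: insert 2-cells in both directions and make them mutually inverse.
- *Powers* $A^C$, which represent the functor categories $[C,A(X)]$: start with $\prod_{c\in C}A$, insert a 2-cell for each arrow of $C$, and impose the functor axioms.

Let $N$ be the nerve functor and $\Pi$ its left adjoint. We use three elementary facts.

**(a)** The nerve of a category is a quasi-category. The nerve of a functor is an isofibration of quasi-categories exactly when the functor lifts isomorphisms [RV, §1.1].

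**(b)** $\mathcal K$ and $n\mathcal K$ have the same conical limits, because $N$ preserves and reflects limits.

**(c)** For a category $E$ and a simplicial set $U$, there is a canonical isomorphism $(NE)^U\cong N[\Pi U,E]$. Indeed, an $n$-simplex on the left is a map $U\to (NE)^{\Delta^n}\cong N(E^{[n]})$, that is, a functor $\Pi U\to E^{[n]}$. Hence a power by $U$ in $n\mathcal K$ is the same as a power by $\Pi U$ in $\mathcal K$. The objects of $\Pi U$ are the vertices of $U$, so $\Pi$ sends monomorphisms to functors that are injective on objects.

## 3. Two lemmas

In this section $\mathcal K$ has flexible limits.

**Lemma 1.** *Consider a zigzag*

$$A_0\xrightarrow{\,g_0\,}B_0\xleftarrow{\,p_0\,}A_1\xrightarrow{\,g_1\,}B_1\xleftarrow{\,p_1\,}A_2\longrightarrow\cdots$$

*in which each $p_n$ is a normal isofibration. Then its limit $L$ exists, and the projection $L\to A_0$ is a normal isofibration.*

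*Proof.* Let $P$ be the iso-inserter of the two maps $\prod A_n\to\prod B_n$ with components $p_n\pi_{n+1}$ and $g_n\pi_n$. An element $x\in P(X)$ is a sequence of elements $a_n\in A_n(X)$ together with isomorphisms $\beta_n\colon p_na_{n+1}\to g_na_n$. An arrow $x\to x'$ is a sequence of arrows $\varphi_n\colon a_n\to a'_n$ such that

$$\beta'_n\circ p_n\varphi_{n+1}=g_n\varphi_n\circ\beta_n. \tag{1}$$

Call $x$ *strict* if every $\beta_n$ is an identity. Restrictions of strict elements are strict. The full subcategory $S(X)\subseteq P(X)$ of strict elements is the limit of the zigzag of categories $A_0(X)\to B_0(X)\leftarrow\cdots$. So we must represent the 2-functor $S$.

Choose a normal cleavage $\lambda_n$ for each $p_n$. Given $x\in P(X)$ and an isomorphism $\gamma$ with domain $a_0$, define isomorphisms $\theta_n\colon a_n\to a'_n$ by

$$\theta_0=\gamma,\qquad \theta_{n+1}=\lambda_n(a_{n+1},\ g_n\theta_n\circ\beta_n). \tag{2}$$

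By (N1), $p_n\theta_{n+1}=g_n\theta_n\circ\beta_n$. Comparing codomains gives $p_na'_{n+1}=g_na'_n$, so the $a'_n$ form a strict element $x'$. The same equation is then (1), so $\theta(x,\gamma)=(\theta_n)_n$ is an isomorphism $x\to x'$. By induction on $n$, (N2) and (N3) give

$$\theta(x,1)=1\ \text{ for strict }x,\qquad\quad \theta(xh,\gamma h)=\theta(x,\gamma)h. \tag{3}$$

*The limit.* Apply this to the element $1_P\in P(P)$, with $\gamma=1$. We obtain a 2-cell $\varepsilon=\theta(1_P,1)\colon 1_P\to e$, where $e\in P(P)$ is strict. Every restriction $ex$ of $e$ is strict, so the functor $\mathcal K(X,e)$ maps $P(X)$ into $S(X)$.

By (3), $\varepsilon x=\theta(x,1)$ is an identity whenever $x$ is strict. Since $\varepsilon x\colon x\to ex$ is natural in $x$, the functor $\mathcal K(X,e)$ fixes every object and every arrow of $S(X)$. It is therefore a retraction of $P(X)$ onto $S(X)$. In particular, $ee=e$.

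Split $e=ir$, with $i\colon L\to P$ and $ri=1_L$. Then $\mathcal K(X,i)$ is an isomorphism of categories from $L(X)$ onto the image $S(X)$ of $\mathcal K(X,e)$, and it is 2-natural in $X$. So $L$ is the limit.

*The projection.* For strict $x$, the isomorphism $\theta(x,\gamma)$ lies in $S(X)\cong L(X)$, has domain $x$, and projects to $\gamma$. By (3), $\theta$ is a normal cleavage for $L\to A_0$. ∎

Two special cases give the limits required of a cosmos.

- Taking $B_n=A_{n+1}=1$ for $n\ge1$ gives the **pullback** of a normal isofibration $p_0$ along an arbitrary $g_0$.
- Taking $B_n=A_n$ and $g_n=1$ for all $n$ gives the **limit of a tower** of normal isofibrations.

**Lemma 2.** *Let $p\colon A\to B$ be a normal isofibration, and let $j\colon C\to D$ be an injective-on-objects functor between small categories. Then the pullback $Q=A^C\times_{B^C}B^D$ exists, and $A^D\to Q$ is a normal isofibration.*

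*Proof.* Suppose first that $Q$ exists. An element of $A^D$ is a functor $F\colon D\to A(X)$. An isomorphism out of its image in $Q(X)$ is a pair of natural isomorphisms $\alpha$ and $\beta$, with domains $Fj$ and $pF$, such that $p\alpha=\beta j$. Using a normal cleavage $\lambda$ for $p$, put

$$\theta_d=\begin{cases}\alpha_c&\text{if }d=jc,\\ \lambda(Fd,\beta_d)&\text{if }d\text{ is not in the image of }j.\end{cases}$$

Conjugating $F$ by these isomorphisms defines a functor $F'$ and a natural isomorphism $\theta\colon F\to F'$. A natural isomorphism is determined by its domain and its components, so $\theta j=\alpha$ and $p\theta=\beta$. This is (N1). Conditions (N2) and (N3) hold in each component.

When $C$ is empty, $Q=B^D$ exists. So every power of $p$ is a normal isofibration. For general $C$, the object $Q$ therefore exists by Lemma 1, as a pullback of $p^C$. ∎

## 4. Proof of the theorem

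**Flexible limits give a Cauchy complete 2-cosmos.** Axiom (C1) follows from (N1) and fact (a).

Products and splittings of idempotents exist by hypothesis, and powers exist by §2. Lemma 1 gives pullbacks and limits of towers of normal isofibrations, together with closure under both. Lemma 2 gives closure under Leibniz powers. Facts (b) and (c) transfer these statements to $n\mathcal K$.

The remaining closure properties are witnessed by the following normal cleavages. In each case (N1)–(N3) follow by substitution.

| Morphism | Lift of $\beta$ at $a$ |
|---|---|
| an isomorphism $p$ | $p^{-1}\beta$ |
| $A\to 1$ | $1_a$ |
| a composite $qp$ | $\lambda_p(a,\lambda_q(pa,\beta))$ |
| a product $\prod_k p_k$ | $(\lambda_{p_k}(a_k,\beta_k))_k$ |
| a retract $p$ of $q$ | $r\,\lambda_q(ia,i'\beta)$ |

In the last row the retraction is given by $qi=i'p$, $pr=r'q$, $ri=1$ and $r'i'=1$. This proves (C2), (C3) and Cauchy completeness.

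**The converse.** Suppose that $\mathcal K$ is a Cauchy complete 2-cosmos, with any class of chosen isofibrations. It has products and splittings of idempotents, so we need only inserters and equifiers.

The map $B^{\Delta^n}\to B^{\partial\Delta^n}$ is a Leibniz power of $B\to1$. It is therefore an isofibration, and all its pullbacks exist. We read off two cases using (b) and (c).

For $n=1$, this map sends an arrow of $B(X)$ to its endpoints. Its pullback along $(f,g)\colon A\to B\times B$ is the inserter of $f$ and $g$.

For $n=2$, it is the inclusion of the commutative triangles in $B(X)$ as a full subcategory of all triangles. Given 2-cells $\alpha,\alpha'\colon f\to g$, take the triangle whose edges $01$, $12$ and $02$ are $1_f$, $\alpha$ and $\alpha'$. It defines a map $A\to B^{\partial\Delta^2}$. The pullback along this map represents the full subcategory of $A(X)$ on which $\alpha a=\alpha'a$, so it is the equifier.

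Hence $\mathcal K$ has flexible limits. ∎
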